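\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The factorization criterion for freeness]{A Short Proof \\ of the \\
Factorization Criterion for Freeness.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\subset B\subset M$ be algebras with conditional expectations
$E:M\to B$ and $F:B\to D$, the latter faithful. Nica, Shlyakhtenko and
Speicher showed that a family in $M$ is free from $B$ over $D$ exactly when
its $B$-valued cumulants factor through $F$. We derive both implications from
one identity, which writes a cumulant as the expectation of an alternating
product. The proof uses only the definitions of freeness and of cumulants.
\end{abstract}

\maketitle

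\section{Cumulants and Appell polynomials.}

\subsection{Freeness with amalgamation.}

All algebras are complex and unital, and subalgebras share the unit. A
\emph{conditional expectation} from $M$ onto a subalgebra $B$ is a unital
$B$-bimodule map $E:M\to B$. The pair $(M,E)$ is then called a
\emph{$B$-probability space}. Two subalgebras of $M$ containing $B$ are
\emph{free over $B$} if $E(a_1\cdots a_r)=0$ whenever $r\geq1$ and the $a_j$
are elements of $\ker E$ taken alternately from the two subalgebras (see
\cite{voiculescu}, \cite{speicher}).

\subsection{Moments and cumulants.}

We follow \cite{speicher}. The \emph{$B$-valued cumulants}
$\kappa^B(m_1,\dots,m_k)\in B$ are multilinear functions of
$m_1,\dots,m_k\in M$. They are $B$-balanced: a factor from $B$ may be moved
across a comma, or taken out at either end.

Every non-crossing partition $\pi\in NC(k)$ has a block which is an interval
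$[p,q]$. If this is the only block, put $\kappa^B_\pi=\kappa^B$. Otherwise,
$\kappa^B_\pi(m_1,\dots,m_k)$ is computed by deleting this block and its
arguments, multiplying $\kappa^B(m_p,\dots,m_q)$ into an adjacent argument at
the place vacated, and repeating. Since $\kappa^B$ is balanced, the choices
made do not affect the result. The cumulants are defined, by recursion on $k$,
through the moment-cumulant formula
\begin{equation}\label{eq:mc}
E(m_1\cdots m_k)=\sum_{\pi\in NC(k)}\kappa^B_\pi(m_1,\dots,m_k).
\end{equation}

\subsection{Appell polynomials.}

Fix $m_1,\dots,m_k\in M$, $k\geq1$. Let $\mathcal I$ be a family of disjoint
non-empty intervals in $\{1,\dots,k\}$. The family may be empty, and it need
not cover all the points. Denote by $m_{\mathcal I}$ the result of replacing,
in the product $m_1\cdots m_k$, the segment $m_p\cdots m_q$ by
$\kappa^B(m_p,\dots,m_q)$ for each $[p,q]\in\mathcal I$. Summing over all such
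families, put
\begin{equation}\label{eq:W}
W(m_1,\dots,m_k)=\sum_{\mathcal I}(-1)^{|\mathcal I|}\,m_{\mathcal I}\in M.
\end{equation}
For example, $W(m)=m-E(m)$ and
$W(m_1,m_2)=W(m_1)W(m_2)-\kappa^B(m_1,m_2)$.

For $B=\mathbb C$ these are the free Appell polynomials of Anshelevich
\cite{anshelevich} (see also \cite{wick}), and in that case the next lemma is
known from his work.

\begin{lem}\label{lem:centered}
$E(W(m_1,\dots,m_k))=0$.
\end{lem}

\begin{proof}
We first check that
\begin{equation}\label{eq:partial}
E(m_{\mathcal I})=\sum_{\pi\in NC(k),\ \pi\supset\mathcal I}
\kappa^B_\pi(m_1,\dots,m_k),
\end{equation}
where $\pi\supset\mathcal I$ means that each member of $\mathcal I$ is a block
of $\pi$. If $\mathcal I$ covers all the points, both sides equal
$m_{\mathcal I}$. If not, absorb the cumulants in $m_{\mathcal I}$ into the
uncovered $m_j$ and apply \eqref{eq:mc}. This gives a sum over the non-crossing
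partitions $\rho$ of the uncovered points, in which the term of $\rho$ is
$\kappa^B_{\rho\cup\mathcal I}(m_1,\dots,m_k)$. An interval crosses no other
block, so $\rho\cup\mathcal I$ runs exactly once through the partitions in
\eqref{eq:partial}.

By \eqref{eq:partial}, the coefficient of $\kappa^B_\pi$ in
$E(W(m_1,\dots,m_k))$ is $(1-1)^t$, where $t$ is the number of blocks of $\pi$
which are intervals. This is zero, since $t\geq1$.
\end{proof}

\section{Freeness and factorization.}

\subsection{Pure and mixed words.}

From now on $D\subset B$ is a subalgebra and $F:B\to D$ is a conditional
expectation. We write $\kappa^D$ for the cumulants of the $D$-probability space
$(M,F\circ E)$. The polynomials $W$ are always formed with $\kappa^B$. Fix a
subset $S\subset M$, let $N$ be the algebra generated by $S$ and $D$, and put
\[
N^\circ=N\cap\ker(F\circ E),\qquad B^\circ=\ker F.
\]
Note that $B=D\oplus B^\circ$ and $DB^\circ D\subset B^\circ$.

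A \emph{word} of length $k\geq1$ is a tuple
\[
w=(X_1b_1,\dots,X_{k-1}b_{k-1},X_k),\qquad X_j\in S,\quad b_j\in D\cup B^\circ,
\]
given together with the $X_j$ and the \emph{coefficients} $b_j$. We call $w$
\emph{pure} if all of its coefficients lie in $D$, and \emph{mixed} otherwise.
Cutting a mixed word at its coefficients $c_1,\dots,c_{s-1}$ outside $D$ leaves
pure words $u_1,\dots,u_s$, with $s\geq2$. In this situation we write
\[
w=u_1*c_1*u_2*\cdots*c_{s-1}*u_s.
\]

The following identity carries the proof. It is akin to the factorization of
Appell polynomials in free variables \cite{anshelevich}, and to Haagerup's
method of obtaining the additivity of the $R$-transform from alternating
products of centered resolvents \cite{haagerup} (see \cite{aagaard} for the
case with amalgamation).

\begin{lem}\label{lem:key}
Let $w=u_1*c_1*\cdots*c_{s-1}*u_s$ be a mixed word. Assume that $\kappa^B$
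vanishes on all mixed words shorter than $w$. Then
\begin{equation}\label{eq:key}
\kappa^B(w)=E\bigl(W(u_1)\,c_1\,W(u_2)\cdots c_{s-1}\,W(u_s)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Consider the sum \eqref{eq:W} for $W(w)$. With the convention $b_k=1$, the
cumulant attached to an interval $[p,q]$ is
\[
\kappa^B(X_pb_p,\dots,X_{q-1}b_{q-1},X_q)\,b_q.
\]
If $[p,q]\neq[1,k]$ meets two of the pieces $u_i$, the word appearing here is
mixed and shorter than $w$. Families containing such an interval therefore
contribute zero. The family $\{[1,k]\}$ contributes $-\kappa^B(w)$. The
remaining families arise by choosing a family of intervals in each $u_i$
independently, so their sum is a product. Thus
\[
W(w)=W(u_1)\,c_1\,W(u_2)\cdots c_{s-1}\,W(u_s)-\kappa^B(w).
\]
Now apply $E$ and use Lemma \ref{lem:centered}.
\end{proof}

\subsection{The factorization criterion.}

The theorem below is due to Nica, Shlyakhtenko and Speicher
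\cite[Theorems 2.5 and 2.6]{nss}, \cite[Theorems 3.5 and 3.6]{nss2}; the
semicircular case goes back to \cite{shlyakhtenko}. Their proof passes to
Voiculescu's canonical random variables and reduces words in that model. For
the converse, it constructs a second family with prescribed cumulants and
compares the two distributions. Skoufranis \cite[Section 3]{skoufranis} gave a
combinatorial proof which also covers the bi-free case. It proceeds by
inductions on mixed $D$-valued cumulants, and relies on the theorem that their
vanishing characterizes (bi-)freeness. We need neither a model nor that
theorem.

Call $F$ \emph{faithful} if $b=0$ is the only $b\in B$ such that $F(bb')=0$ for
all $b'\in B$.

\begin{thm}\label{thm:main}
Assume that $F$ is faithful. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $N$ and $B$ are free over $D$, with respect to $F\circ E$.
\item[(ii)] For all $k\geq1$, $X_j\in S$ and $b_j\in B$,
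\begin{multline*}
\kappa^B(X_1b_1,\dots,X_{k-1}b_{k-1},X_k)\\
=F\bigl(\kappa^B(X_1F(b_1),\dots,X_{k-1}F(b_{k-1}),X_k)\bigr).
\end{multline*}
\item[(iii)] For all $k\geq1$, $X_j\in S$ and $b_j\in B$,
\begin{multline*}
\kappa^B(X_1b_1,\dots,X_{k-1}b_{k-1},X_k)\\
=\kappa^D(X_1F(b_1),\dots,X_{k-1}F(b_{k-1}),X_k).
\end{multline*}
\item[(iv)] $E(n_1c_1n_2\cdots c_{s-1}n_s)=0$ for all $s\geq1$,
$n_i\in N^\circ$ and $c_i\in B^\circ$.
\end{enumerate}
For arbitrary $F$, conditions {\rm(ii)}, {\rm(iii)} and {\rm(iv)} are still
equivalent, and they imply {\rm(i)}.
\end{thm}

The two formulations in \cite{nss} are the cases where $S$ is a finite family
and where $S=N$. Condition (iv) is only a convenient form of (i). The use of
faithfulness below, and the comparison of $\kappa^B$ with $\kappa^D$ on $N$,
follow \cite{nss}. What appears to be new is the passage between moments and
cumulants, in both directions, by means of \eqref{eq:key}.

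\begin{proof}
(iv)$\Rightarrow$(i). An alternating product of elements of $N^\circ$ and
$B^\circ$ is either a single element of $B^\circ$, or has the form
$b\,n_1c_1\cdots c_{s-1}n_s\,b'$ with $b,b'\in B$. In both cases $F\circ E$
vanishes on it.

(i)$\Rightarrow$(iv). Put $y=n_1c_1\cdots c_{s-1}n_s$. For every $b\in B$,
freeness gives
\[
F(E(y)b)=F(E(y))F(b)+F\bigl(E\bigl(y\,(b-F(b))\bigr)\bigr)=0.
\]
Hence $E(y)=0$. This is the only step which needs $F$ to be faithful.

(iv)$\Rightarrow$(iii). The case $s=1$, applied to $n-F(E(n))$, shows that
$E=F\circ E$ on $N$. By induction on $k$ in \eqref{eq:mc}, $\kappa^B$ and
$\kappa^D$ then agree on tuples from $N$: the inner cumulants lie in $D$, so
all arguments stay in $N$. For a pure word $u$ we thus have $W(u)\in N$, and
even $W(u)\in N^\circ$ by Lemma \ref{lem:centered}. So the right-hand side of
\eqref{eq:key} is zero by (iv). By Lemma \ref{lem:key} and induction on the
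length, $\kappa^B$ vanishes on all mixed words.

Now write $b_j=F(b_j)+(b_j-F(b_j))$ on the left-hand side of (iii) and expand.
The only term which can survive is the one with coefficients
$F(b_1),\dots,F(b_{k-1})$. Its arguments lie in $N$, so it equals the
right-hand side of (iii).

(iii)$\Rightarrow$(ii). Applying (iii) to the coefficients $F(b_j)$ shows that
the right-hand sides of (ii) and (iii) coincide.

(ii)$\Rightarrow$(iv). By (ii), $\kappa^B$ takes values in $D$ on pure words
and vanishes on mixed words. Let $u=(X_1d_1,\dots,X_{k-1}d_{k-1},X_k)$ be pure.
Then, by \eqref{eq:W}, $W(u)$ is the monomial $X_1d_1\cdots d_{k-1}X_k$ plus a
sum of monomials with coefficients in $D$ and fewer than $k$ factors from $S$.
Induction on $k$ gives
\[
N=D+\operatorname{span}\{d\,W(u)\,d' : d,d'\in D,\ u\text{ pure}\}.
\]
By Lemma \ref{lem:centered}, $F\circ E$ vanishes on this span. Since it is the
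identity on $D$, the span is exactly $N^\circ$.

As $E$ is a bimodule map and $DB^\circ D\subset B^\circ$, it is therefore
enough to verify (iv) for $n_i=W(u_i)$, with $u_i$ pure and $c_i\neq0$. For
$s=1$ this is Lemma \ref{lem:centered}. For $s\geq2$, Lemma \ref{lem:key}
identifies the expectation in (iv) with the cumulant of the mixed word
$u_1*c_1*\cdots*c_{s-1}*u_s$, which is zero.
\end{proof}

Faithfulness cannot be dropped from (i)$\Rightarrow$(ii). Take
$M=B=\mathbb C^2$, $E=\mathrm{id}$, $D=\mathbb C1$ and $F(z_1,z_2)=z_11$, and
let $S$ consist of $X=(0,1)$. Then (i) holds because $F$ is multiplicative,
while $\kappa^B(X)=X\notin D$.

On the other hand, no such hypothesis is needed to pass from generators to the
algebra they generate.

\begin{cor}
Let $F:B\to D$ be any conditional expectation. If {\rm(ii)} holds for all
$X_j\in S$, then {\rm(ii)} and {\rm(iii)} hold for all $X_j\in N$.
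\end{cor}

\begin{proof}
Condition (iv) does not change when $S$ is replaced by $N$.
\end{proof}

\end{document}
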